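\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\eu}{eu}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
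\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jacquet modules over Coulomb branch algebras]{On Jacquet modules of generalized Whittaker modules over Coulomb branch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann module of the quantized Coulomb branch of an arbitrary connected reductive group. This generalized Whittaker module is free of rank one over the Gelfand--Tsetlin subalgebra. The weight spaces of its Jacquet module are identified with cohomology rings of GIT quotients. For theories with isolated massive vacua and large masses, we determine the Verma flag of the Jacquet module and prove that it is an indecomposable projective or tilting module when the masses are negative or positive, respectively. Bullimore, Dimofte, Gaiotto and Hilburn conjectured that all projective and tilting modules come from generalized Whittaker modules, and Hilburn proved this for tori. We show that the statement fails for nonabelian groups, and we prove a corrected version for projective modules.
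\end{abstract}

\maketitle

\section*{Introduction}

For a semisimple Lie algebra, the Jacquet functor turns a nondegenerate Whittaker module with regular integral central character into the big projective module of category $\cO$, which is also tilting; see~\cite{Ba,Ca}. The central quotients of $U(\mathfrak{sl}(n))$ belong to a much larger family, the quantized Coulomb branches of Braverman, Finkelberg and Nakajima~\cite{BFN1}. Such an algebra $A$ is attached to a reductive group $G$, a representation $L$, and complex parameters called masses. It has a category $\cO$, a polynomial subalgebra $R=\C[\ft]^W$, and a module $N$ that is free of rank one over $R$. Bullimore, Dimofte, Gaiotto and Hilburn~\cite{BDGH} obtained $N$ from a Neumann boundary condition. They call it a generalized Whittaker module, because the raising operators act on its generator by elements of $R$.

When $G$ is a torus, Hilburn~\cite{Hi} proved that the indecomposable projective and tilting objects of $\cO$ are Jacquet modules of Neumann modules. It is conjectured in \cite[Section 1.3]{BDGH} that, for any $G$, all projective and all tilting modules are obtained from generalized Whittaker modules in this way. For nonabelian groups, Whittaker vectors in Verma modules are studied in~\cite{BDGHK}, geometric constructions of modules are given in~\cite{BT,HKW}, and the weight functors are described in~\cite{We1,We2}. To our knowledge, two questions have remained open. Is the Jacquet module $J(N)$ still projective or tilting, beyond the classical example above? Does the conjecture hold? In this paper we answer both questions for Coulomb branches. Our method is to complete $N$ at all maximal ideals of $R$, which is a form of the weighting functor, and to compute the action of $A$ on these completions by convolution.

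We first determine $J(N)$ for every $G$ and $L$ and all masses. Each of its generalized weight spaces is the cohomology ring of an explicit orbifold, a GIT quotient of a vector bundle over a flag variety (Theorem~\ref{thm-weights}). We then give geometric conditions under which a block component of $J(N)$ is an indecomposable projective module, or an indecomposable self-dual module (Theorems~\ref{thm-proj} and~\ref{thm-dual}).

Our main result concerns the setting of~\cite{BDGH}, namely conical theories with isolated massive vacua, with large masses. There $J(N)$ has a Verma flag, with one Verma module for each component of the fixed locus of the mass on $L^{\sst}/G$ (Theorem~\ref{thm-flag}). For integral masses, $J(N)$ is an indecomposable projective module if the nonconstant invariants of $L$ have negative mass, and an indecomposable tilting module if they have positive mass (Theorem~\ref{thm-main}). So the first question has a positive answer.

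The second question has a negative answer. Generalized Whittaker modules are described informally in~\cite{BDGH}, and we allow every module generated by a vector on which the raising operators act by elements of $R$. Even so, the conjecture fails for the theory $T[SU(4)]$, both for projective and for tilting modules. We prove that its projective half becomes true for every $G$ if one uses Whittaker vectors for the maximal torus and passes to direct summands (Theorem~\ref{thm-summand}). We do not know whether the tilting half can be repaired in the same way, and we do not treat the analogous questions for Higgs branches.

Section~1 fixes the notation and collects the results that we quote. Section~2 describes the completed algebra by convolution. In Section~3 we introduce the Jacquet functor and compute $J(N)$. Projectivity and self-duality are proved in Section~4, and Section~5 treats Verma flags and tilting modules. The conjecture is discussed in Section~6.

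\section{Preliminaries}

\subsection{Notation and conventions}
All varieties, algebras and cohomology groups are over $\C$. Let $G$ be a connected reductive group of rank $r$, with maximal torus $T$, Cartan subalgebra $\ft$, Weyl group $W$, and cocharacter lattice $\Lambda_0\subset\ft$. The stabilizer of $\lambda\in\ft$ in $W$ is denoted by $W_\lambda$.

Fix a finite-dimensional representation $L=\bigoplus_{i\in I}L_i$ of $G$. The torus $F=(\C^*)^I$, with Lie algebra $\ff=\C^I$, acts by scaling the summands. Choose a basis $v_1,\dots,v_n$ of $L$ consisting of $T\times F$-weight vectors. The weight of $v_j$ is $\chi_j+s_j$, where $\chi_j\in\ft^*$ and $s_j$ is a coordinate function on $\ff$. We fix a \emph{mass} $m\in\ff$ and put
$$
\ell_j:=\chi_j+s_j(m),\qquad \sigma(\lambda):=\{j:\ell_j(\lambda)\in\Z_{\leq0}\}\quad(\lambda\in\ft).
$$
For a cocharacter $\nu$, let $L^{\nu\leq0}$ be the sum of the eigenspaces of $\nu$ with nonpositive eigenvalues. We write $\eu(V)$ for the product of the weights of a $T\times F$-module $V$.

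Finally, we fix a character $\xi$ of $G$ and regard it as an element of $\ft^*$. We always assume that $\xi$ is \emph{generic}: it lies in no proper subspace of $\ft^*$ spanned by some of the $\chi_j$. Such characters exist for all tori and all quiver gauge theories.

\subsection{Coulomb branch algebras and Neumann modules}
For $\nu\in\Lambda_0$, let $u^\nu$ be the shift operator $(u^\nu f)(x)=f(x+\nu)$. Let $\C[\ft\times\ff]_{\mathrm{loc}}$ be obtained by inverting $\alpha+k$ for all roots $\alpha$ and all $k\in\Z$. Set
$$
\mathcal R:=\C[\ft\times\ff]^W,\qquad
\mathcal D:=\bigl(\C[\ft\times\ff]_{\mathrm{loc}}\rtimes\Lambda_0\bigr)^W,\qquad
\Psi:=\prod_{j=1}^n\Gamma(\chi_j+s_j)^{-1},
$$
where $\Gamma$ is the gamma function.

\begin{definition}
Let
\begin{equation}\label{eq-def}
\mathcal A:=\{a\in\mathcal D:\ a(\mathcal R)\subset\mathcal R,\ \ a(\Psi\mathcal R)\subset\Psi\mathcal R\}.
\end{equation}
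The \emph{Coulomb branch algebra} $A$ is the specialization of $\mathcal A$ at $m\in\ff$. It contains $R:=\C[\ft]^W$. The \emph{Neumann module} $N$ is the space $R$ with its natural action of $A$.
\end{definition}

Formula \eqref{eq-def} is Teleman's description \cite[Theorem 4]{Te} of the algebra attached in~\cite{BFN1} to $(G,L^*)$ with flavor torus $F$. Here $\hbar=1$ and the masses are shifted by $\frac12$. The first condition alone describes the algebra for $L=0$; see \cite[Section 2]{Kl}. By \cite[Sections 5 and 6]{BFN1}, $A$ is a Noetherian domain, and it does not change up to isomorphism if a summand $L_i$ is replaced by $L_i^*$ and $m_i$ by $1-m_i$. So the results below apply to the Neumann module of each of these Lagrangian subspaces of $L\oplus L^*$. The modules in~\cite{BDGH} also depend on a character $z$ of $\pi_1(G)$. This amounts to twisting by the automorphism $u^\nu\mapsto z(\nu)u^\nu$, and we take $z=1$.

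The element $\xi\in R$ defines a grading $A=\bigoplus_{k\in\Z}A_k$, where $[\xi,a]=ka$ for $a\in A_k$. The operator $u^\nu$ has degree $-\xi(\nu)$. Since $A$ is Noetherian, each $A_k$ is finitely generated over $A_0$ on either side.

\begin{definition}\label{def-whit}
An $A$-module is a \emph{generalized Whittaker module} if it is generated by a vector $w$ such that $A_{>0}w\subset Rw$.
\end{definition}

Clearly $N$ is such a module. We use highest weights where~\cite{BDGH} uses lowest weights.

\begin{example}
Let $G=\C^*$ act on $L=\C\oplus\C$ by scalars, and let $\xi=x$ be the identity character. Then $A$ is generated by $x$, $u^{-1}$ and $\ell_1\ell_2u$, and is a central quotient of $U(\mathfrak{sl}(2))$. Since $u^{-1}\cdot1=1$, the module $N$ is an ordinary Whittaker module.
\end{example}

\subsection{Semistable points}
A point $v\in L$ is \emph{semistable} if $f(v)\neq0$ for some polynomial $f$ with $f(g\,\cdot)=\xi(g)^pf$ for all $g\in G$, where $p>0$. Otherwise it is \emph{unstable}. By the Hilbert--Mumford criterion \cite[Section 2]{Ki}, $v$ is unstable if and only if $v\in L^{\nu\leq0}$ for a cocharacter $\nu$ of $G$ with $\xi(\nu)>0$. It is \emph{stable} if $\xi(\nu)<0$ for every $\nu\neq0$ with $v\in L^{\nu\leq0}$. The action on the stable locus is proper.

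\begin{lemma}\label{lem-git}
Let $D$ be a subgroup of $T\times F$, let $G'$ be its centralizer in $G$, and let $v\in L^D$.
\begin{itemize}
\item[(i)] The point $v$ is semistable for $G'$ if and only if it is semistable for $G$. In this case it is stable for both groups.
\item[(ii)] If $v$ is unstable and $P\supset T$ is a parabolic subgroup of $(G')^\circ$, then $pv\in L^{\nu\leq0}$ for some $p\in P$ and some $\nu\in\Lambda_0$ with $\xi(\nu)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Semistability for $G$ implies semistability for $G'$. Suppose that $v$ is unstable for $G$. By Kempf's theorem~\cite{Ke}, the optimal destabilizing cocharacters determine one parabolic subgroup $P(v)$, and each Levi subgroup of $P(v)$ is the centralizer of one of them. Since $D$ fixes $v$ and $F$ commutes with $G$, the image of $D$ in $T$ normalizes $P(v)$. Its closure is therefore a diagonalizable subgroup of $P(v)$, and lies in a Levi subgroup. Hence some optimal cocharacter takes values in $G'$.

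Now let $v$ be semistable, with $v\in L^{\nu\leq0}$ and $\xi(\nu)=0$. After conjugation we may assume $\nu\in\Lambda_0$. A monomial of a semi-invariant that is nonzero at $v$ gives a relation $p\xi=\sum a_j\chi_j$ with $a_j>0$ and $\chi_j(\nu)\leq0$. All these $\chi_j$ vanish on $\nu$, so $\nu=0$ by genericity.

(ii) Choose a destabilizing cocharacter of $G'$. Its parabolic subgroup $Q$ preserves its nonpositive subspace, and $Q\cap P$ contains a maximal torus $p^{-1}Tp$ with $p\in P$. Conjugating the cocharacter into this torus by an element of $Q$ proves the claim.
\end{proof}

\subsection{Weights in cohomology}
Equivariant cohomology carries a mixed Hodge structure, defined through finite-dimensional approximations. For a smooth variety, $H^i$ has weights $\geq i$, and we call its weight $i$ subspace the \emph{pure part}.

\begin{lemma}\label{lem-hodge}
Let a linear algebraic group $K$ act on a smooth equidimensional variety $Y$, with $H^*_K(Y)$ pure. Let $p:\widetilde C\to Y$ be a proper equivariant map with image $C$. Then the restriction map $H^*_K(Y)\to H^*_K(Y\setminus C)$ has kernel $p_*H_*^{BM,K}(\widetilde C)$, and its image is the pure part.
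\end{lemma}

\begin{proof}
The group $H^i_{K,C}(Y)$ is a Tate twist of a Borel--Moore homology group of $C$, and has weights $\geq i$. A proper surjection induces a surjection on the lowest weight part of Borel--Moore homology; see \cite[8.2.5]{De} and \cite[Section 7]{Ja}. Both claims follow from the long exact sequence of cohomology with supports and from strictness.
\end{proof}

\section{Weightings and convolution}

In this section we describe the operators between generalized weight spaces. Their identification with a convolution algebra is due to Webster~\cite{We1,We2}. We derive it from \eqref{eq-def}, since we need its compatibility with the action on $N$.

\subsection{The weighting of $N$}
An $A$-module $X$ is a \emph{Gelfand--Tsetlin module} if $R$ acts on it locally finitely. Then $X=\bigoplus_{\lambda\in\ft/W}X_\lambda$, where $X_\lambda$ is the generalized weight space.

Fix a coset $\Lambda\in\ft/\Lambda_0$, and let $W_\Lambda$ be its stabilizer in $W$. The element $\exp 2\pi i(\lambda+m)\in T\times F$ does not depend on $\lambda\in\Lambda$. Let $G_\Lambda$ be its centralizer in $G$ and $L_\Lambda$ its fixed subspace in $L$. The group $G_\Lambda$ may be disconnected. Its Weyl group is $W_\Lambda$, and its roots are those that are integral on $\Lambda$.

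For $\lambda\in\Lambda$, translation identifies the completion of $\mathcal R$ at $(\lambda,m)$ with $\mathcal R_\lambda:=\C[[\ft\times\ff]]^{W_\lambda}$. The expansion of $\Psi$ there is a unit times
$$
\varepsilon_\lambda:=\prod_{j\in\sigma(\lambda)}(\chi_j+s_j).
$$
For $\lambda,\mu\in\Lambda$, let $\mathcal H_{\lambda\mu}$ be the space of operators $a=\sum_{w\in W_\Lambda/W_\mu}c_ww$ such that
\begin{equation}\label{eq-local}
a(\mathcal R_\mu)\subset\mathcal R_\lambda,\qquad a(\varepsilon_\mu\mathcal R_\mu)\subset\varepsilon_\lambda\mathcal R_\lambda,
\end{equation}
where the $c_w$ lie in $\C[[\ft\times\ff]]$ with the roots of $G_\Lambda$ inverted. These operators are linear over $\mathcal R_\Lambda:=\C[[\ft\times\ff]]^{W_\Lambda}$ and form a finitely generated $\mathcal R_\Lambda$-module. We denote by $R_\lambda$, $R_\Lambda$ and $H_{\lambda\mu}$ the quotients obtained by setting the coordinates of $\ff$ equal to zero. The spaces $H_{\lambda\mu}$ are the morphism spaces of a category $H$ with set of objects $\ft$, with no nonzero morphisms between different cosets.

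\begin{proposition}\label{prop-local}
For $\lambda\in\Lambda$ we have $R_\lambda\otimes_RA\simeq\bigoplus_{\mu\in\Lambda/W_\Lambda}H_{\lambda\mu}$. The components $a_{\lambda\mu}$ of $a\in A$ multiply as matrix entries, and the expansion of $a(f)$ at $\lambda$ is $\sum_\mu a_{\lambda\mu}(f)$ for all $f\in N$.
\end{proposition}

\begin{proof}
Consider operators that involve only a fixed finite set of shifts $\nu$. The tuples $(f(x+\nu))_\nu$, for $f\in\mathcal R$, span a finitely generated $\mathcal R$-module. So the conditions \eqref{eq-def} describe the kernel of an $\mathcal R$-linear map to a finite sum of copies of $(\Frac\mathcal R)/\mathcal R$. By flatness, $\mathcal R_\lambda\otimes_{\mathcal R}\mathcal A$ consists of the $W_\lambda$-invariant finite sums $a=\sum c_\nu u^\nu$, with coefficients as in \eqref{eq-local}, such that $a(f)$ and $\Psi^{-1}a(\Psi f)$ lie in $\mathcal R_\lambda$ for all $f\in\mathcal R$.

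If $\lambda+\nu=w\mu$ with $\mu\in\Lambda$, then $w\in W_\Lambda$, and the expansion of $u^\nu f$ at $\lambda$ is obtained by applying $w$ to the expansion of $f$ at $\mu$. Collect these terms into $a_{\lambda\mu}$. The expansions of $f$ at finitely many distinct $W$-orbits can be prescribed independently to any finite order, and submodules of finitely generated $\mathcal R_\lambda$-modules are closed. Hence the two conditions hold for $a$ exactly when each $a_{\lambda\mu}$ satisfies \eqref{eq-local}. It remains to specialize the masses.
\end{proof}

It follows, as in \cite[Theorem 17]{DFO}, that Gelfand--Tsetlin modules are the same as $H$-modules in which every vector of $X_\lambda$ is killed by a power of the maximal ideal of $R_\lambda$. We write $X_\Lambda$ for the direct summand of $X$ with weights in $W\Lambda$.

\begin{definition}
The \emph{weighting} $\mathcal W(N)$ is the $H$-module with $\mathcal W(N)_\lambda=R_\lambda\otimes_RN=R_\lambda$.
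\end{definition}

This is a completed version of the weighting functor of~\cite{Ni}.

\subsection{Convolution}
For $\lambda\in\Lambda$, let $P_\lambda\subset G_\Lambda^\circ$ be the parabolic subgroup whose roots satisfy $\alpha(\lambda)\leq0$. It preserves the span $L_\lambda$ of the vectors $v_j$ with $j\in\sigma(\lambda)$. Consider the projective map
$$
\pi_\lambda:Y_\lambda:=G_\Lambda\times_{P_\lambda}L_\lambda\longrightarrow L_\Lambda,
$$
with closed image $G_\Lambda L_\lambda$. Only finitely many such maps occur. The ring $\mathcal R_\lambda$ is the completion of $H^*_{G_\Lambda\times F}(Y_\lambda)$, and $\varepsilon_\lambda=\eu(L_\lambda)$. Put $Y_{\lambda\mu}:=Y_\lambda\times_{L_\Lambda}Y_\mu$. A class $\gamma\in H_*^{BM,G_\Lambda\times F}(Y_{\lambda\mu})$ defines the operator $f\mapsto\gamma*f:=\mathrm{pr}_{1*}(\gamma\cap\mathrm{pr}_2^*f)$.

\begin{proposition}\label{prop-conv}
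The space $\mathcal H_{\lambda\mu}$ is the completion of the space of convolution operators.
\end{proposition}

\begin{proof}
By flatness we may work with polynomials instead of power series. We regard $\gamma$ as a $P_\lambda\times F$-equivariant class on
$$
\mathcal Z:=\{(gP_\mu,v)\in G_\Lambda/P_\mu\times L_\lambda:\ v\in gL_\mu\}.
$$
Write $\gamma=\sum_w\gamma_w[(wP_\mu,0)]$ by localization, so that $\gamma*f=\sum_w\varepsilon_\lambda\gamma_w\,w(f)$. The variety $\mathcal Z$ is closed in each of the vector bundles $G_\Lambda/P_\mu\times L_\lambda$ and $Y_\mu$. Pushing $\gamma$ forward to them shows that $(\varepsilon_\lambda\gamma_w)_w$ and $(w(\varepsilon_\mu)\gamma_w)_w$ are localizations of classes on the projective variety $G_\Lambda/P_\mu$. This gives the condition on poles and both conditions in \eqref{eq-local}.

For the converse we need an observation on poles. Suppose that $a=\sum c_ww$ has rational coefficients and maps $\C[\ft\times\ff]^{W_\mu}$ to polynomials. Let $y$ be a generic point of a pole of $c_w$. If the image of $w^{-1}y$ modulo $W_\mu$ differed from the images of all the other points $w'^{-1}y$ with $c_{w'}\neq0$, we could apply $a$ to a function that is nonzero at the first point and vanishes to high order at the others. The result would have a pole. Hence the pole is a root hyperplane $\alpha=0$, and $s_\alpha wW_\mu$ is a different coset with $c_{s_\alpha w}\neq0$. The group $W_\mu$ then acts freely at $w^{-1}y$, so we may take $w(f)$ to agree with $1$, or with $\alpha$, to high order at $y$. Thus $c_w+c_{s_\alpha w}$ and $\alpha(c_w-c_{s_\alpha w})$ are regular at $y$, and the pole is simple.

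Now let $a\neq0$ satisfy the polynomial form of the conditions defining $\mathcal H_{\lambda\mu}$. Choose a $P_\lambda$-orbit $O=P_\lambda wP_\mu/P_\mu$ that is maximal, in the closure order, among those with $c_w\neq0$. Suppose that $c_w$ has a pole along $\alpha=0$. Since $P_\lambda$ contains one of the root subgroups for $\pm\alpha$, the $T$-stable curve joining $wP_\mu$ and $s_\alpha wP_\mu$ lies in the closure of the orbit of one of its endpoints. By maximality it lies in $\overline O$. Therefore $h:=c_w\eu(T_wO)$ is a polynomial. The observation on poles, applied to $\varepsilon_\lambda^{-1}a\varepsilon_\mu$, shows that $\varepsilon_\lambda$ divides $h\,w(\varepsilon_\mu)$. Hence
$$
c_w=h'\,\frac{\eu\bigl(L_\lambda/(L_\lambda\cap wL_\mu)\bigr)}{\eu(T_wO)}
$$
for a polynomial $h'$ invariant under $W_\lambda\cap wW_\mu w^{-1}$. In other words, $h'\in H^*_{P_\lambda\times F}(O)$.

Over each orbit, $\mathcal Z$ is a vector bundle, so its strata have no odd equivariant homology. The fiber over $wP_\mu$ is $L_\lambda\cap wL_\mu$. Thus $h'\cap[\mathcal Z|_O]$ extends to a class $\gamma$ on $\mathcal Z|_{\overline O}$, and the operator of $\gamma$ has the same coefficients as $a$ on $O$. We subtract it and continue by induction.
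\end{proof}

\begin{corollary}\label{cor-quot}
Let $\lambda\in\Lambda$ and $\Sigma\subset\Lambda$, and let $U\subset Y_\lambda$ be the complement of $\pi_\lambda^{-1}\bigl(\bigcup_{\mu\in\Sigma}G_\Lambda L_\mu\bigr)$. Then $R_\lambda/\sum_{\mu\in\Sigma}H_{\lambda\mu}R_\mu$ is the completion of the pure part of $H^*_{G_\Lambda}(U)$. In particular, it is zero if and only if $U$ is empty.
\end{corollary}

\begin{proof}
Since $Y_{\lambda\mu}$ has no odd equivariant homology, every $G_\Lambda$-equivariant class lifts to a $G_\Lambda\times F$-equivariant class. So $H_{\lambda\mu}R_\mu$ is the completion of $\mathrm{pr}_{1*}H_*^{BM,G_\Lambda}(Y_{\lambda\mu})$. Apply Lemma~\ref{lem-hodge} to the disjoint union of the finitely many varieties $Y_{\lambda\mu}$ with $\mu\in\Sigma$.
\end{proof}

\section{Category $\cO$ and the Jacquet functor}

\subsection{Category $\cO$}
We call $\lambda\in\ft$ \emph{unbounded} if there is $\nu\in\Lambda_0$ with $\xi(\nu)>0$ and $\sigma(\lambda+k\nu)=\sigma(\lambda)$ for all $k\in\Z_{\geq0}$. Otherwise $\lambda$ is \emph{bounded}.

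\begin{lemma}\label{lem-chamber}
Let $\lambda\in\Lambda$.
\begin{itemize}
\item[(i)] If $\mu\in\Lambda$ and $\sigma(\mu)=\sigma(\lambda)$, then $\mathrm{id}_\lambda\in H_{\lambda\mu}H_{\mu\lambda}$. If also $W_\mu=W_\lambda$, then $\mu\simeq\lambda$ in $H$.
\item[(ii)] If $\lambda$ is bounded and $c$ is real, then only finitely many $\mu\in\Lambda$ satisfy $\sigma(\mu)=\sigma(\lambda)$ and $\re\xi(\mu)\geq c$. The set of bounded points of $\ft$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The polynomial $\varepsilon_\lambda=\varepsilon_\mu$ is invariant under the reflection group $W'$ generated by $W_\lambda$ and $W_\mu$. The rings $\mathcal R_\lambda$ and $\mathcal R_\mu$ are free over the $W'$-invariants, and all linear maps between these free modules belong to $\mathcal H$.

(ii) The points $\mu\in\Lambda$ with $\sigma(\mu)=\sigma(\lambda)$ are the lattice points of a polyhedron. Its recession cone is defined by inequalities $\pm\chi_j\geq0$, one for each $j$ with $\ell_j(\lambda)\in\Z$. Since $\lambda$ is bounded, $\xi\leq0$ on this cone. By genericity $\xi$ does not vanish on a nonzero face, so $\xi<0$ away from the origin. This proves finiteness. It also shows that these $\chi_j$ span $\ft^*$, which gives countability.
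\end{proof}

\begin{definition}
Category $\cO$ consists of the Gelfand--Tsetlin modules with finite-dimensional weight spaces whose weights lie in finitely many cosets and have $\re\xi$ bounded above.
\end{definition}

By Lemma~\ref{lem-chamber}, the last condition is equivalent to all weights being bounded. The lemma also shows that objects of $\cO$ have finite length and finite-dimensional generalized $\xi$-eigenspaces. So $\cO$ is the usual category of finitely generated $A_{\geq0}$-locally finite modules~\cite{BLPW}. It is closed under extensions of $A$-modules. Put
$$
B:=A_0\Big/\sum_{k>0}A_{-k}A_k.
$$

\begin{lemma}\label{lem-B}
The algebra $B$ is finite dimensional.
\end{lemma}

\begin{proof}
If $\lambda$ is unbounded, then $R_\lambda\otimes_RB=0$ by Proposition~\ref{prop-local} and Lemma~\ref{lem-chamber}(i). Hence the image of $R$ in $B$ has countable spectrum, and is finite dimensional. By Proposition~\ref{prop-local}, $A/AA_{>0}$ then belongs to $\cO$. Its degree zero part $B$ lies in finitely many weight spaces.
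\end{proof}

For $X\in\cO$, the product $\widehat X:=\prod_\lambda X_\lambda$ is again an $A$-module. For a finite-dimensional $B$-module $E$, put
$$
\Delta(E):=A\otimes_{A_{\geq0}}E,\qquad \Delta'(E):=E^*\otimes_{A_{\leq0}}A.
$$
Let $\nabla(E)\in\cO$ be the restricted dual of the right module $\Delta'(E)$, so that $\widehat{\nabla}(E)=\Delta'(E)^*$. For every $A$-module $M$ we have
\begin{equation}\label{eq-nabla}
\Hom_A\bigl(M,\widehat\nabla(E)\bigr)=\Hom_B(M/A_{<0}M,E).
\end{equation}
If $E$ is simple, then $\Delta(E)$ and $\nabla(E)$ are the \emph{Verma} and \emph{dual Verma} modules. In this case $\xi$ acts on $E$ by a scalar, whose real part we denote by $h(E)$. The head of $\Delta(E)$ and the socle of $\nabla(E)$ are the same simple module $S(E)$, and their other composition factors $S(E')$ have $h(E')<h(E)$. Every simple object of $\cO$ has the form $S(E)$. A module is \emph{tilting} if it has both a Verma flag and a dual Verma flag.

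\subsection{The Jacquet functor}
\begin{definition}
Let $M$ be an $A$-module with $\dim M/A_{<0}M<\infty$. Its \emph{Jacquet module} $J(M)$ is the module of $R$-finite vectors in $\varprojlim_kM/A_{\leq-k}M$.
\end{definition}

If $M$ is a generalized Whittaker module, then $M/A_{<0}M$ is a cyclic $B$-module, so $J(M)$ is defined. Part (ii) of the next lemma is an analogue of \cite[Proposition 3.1]{GNZ}, which compares maps from a $U(\mathfrak h)$-free $\mathfrak{sl}(2)$-module and from its weighting to a finite-dimensional module.

\begin{lemma}\label{lem-adj}
Let $X\in\cO$.
\begin{itemize}
\item[(i)] We have $J(M)\in\cO$ and $\Hom_A(J(M),X)\simeq\Hom_A(M,\widehat X)$.
\item[(ii)] We have $\Hom_A(N,\widehat X)\simeq\Hom_H(\mathcal W(N),X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The space $A_{\leq-k}M/A_{\leq-k-1}M$ is a quotient of the finite-dimensional space $A_{-k}\otimes_{A_0}M/A_{<0}M$. Its weights lie in finitely many cosets independent of $k$, and its $\xi$-eigenvalues lie in a fixed finite set shifted by $-k$. Hence $J(M)\in\cO$, and the inverse limit is $\widehat{J(M)}$. A homomorphism $M\to\widehat X$ maps $A_{\leq-k}M$ into the product of the weight spaces with $\re\xi\leq c-k$, for a constant $c$. So it extends uniquely to a continuous map on the inverse limit, and such maps correspond to maps $J(M)\to X$.

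(ii) An $R$-linear map $N\to\widehat X$ is a family of $R_\lambda$-linear maps $\varphi_\lambda:R_\lambda\to X_\lambda$. It is $A$-linear if and only if $\sum_\mu(\varphi_\lambda a_{\lambda\mu}-a_{\lambda\mu}\varphi_\mu)(f)=0$ for all $\lambda$, $a\in A$ and $f\in R$. This condition extends linearly to $a\in R_\lambda\otimes_RA$, and Proposition~\ref{prop-local} applies.
\end{proof}

\subsection{The weight spaces of $J(N)$}
Put $Y_\lambda^{\sst}:=\pi_\lambda^{-1}(L_\Lambda^{\sst})$. By Lemma~\ref{lem-git}(i) there are geometric quotients and projective maps
$$
Z_\lambda:=Y_\lambda^{\sst}/G_\Lambda\longrightarrow L_\Lambda^{\sst}/G_\Lambda\longrightarrow\Spec\C[L_\Lambda]^{G_\Lambda}.
$$
Both quotients are irreducible or empty, and have finite quotient singularities. Scaling $L$ contracts the affine quotient to its vertex. So each of the two quotients has the same cohomology as its fiber over the vertex~\cite{Sp}. We call this projective variety the \emph{core}.

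\begin{theorem}\label{thm-weights}
For every $\lambda\in\ft$ we have $J(N)_\lambda\simeq H^*(Z_\lambda)$, and $H$ acts on these spaces by convolution. Moreover, $J(N)_\Lambda\neq0$ if and only if $L_\Lambda^{\sst}\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $Q$ be the quotient of $\mathcal W(N)_\Lambda$ by the submodule generated by its components at unbounded weights. We claim that $v\in L_\lambda$ is unstable if and only if $v\in G_\Lambda L_\mu$ for some unbounded $\mu\in\Lambda$.

If $\mu$ is unbounded in the direction $\nu$, then $L_\mu\subset L^{\nu\leq0}$ consists of unstable points. Conversely, if $v$ is unstable, Lemma~\ref{lem-git}(ii) gives $p\in P_\lambda$ and $\nu$ with $\xi(\nu)>0$ such that
$$
pv\in L_\lambda\cap L^{\nu\leq0}\subset L_{\lambda+k\nu}\qquad\text{for all }k\geq0.
$$
For large $k$ the set $\sigma(\lambda+k\nu)$ is constant, so $\lambda+k\nu$ is unbounded. This proves the claim.

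By Corollary~\ref{cor-quot}, $Q_\lambda$ is the pure part of $H^*_{G_\Lambda}(Y_\lambda^{\sst})=H^*(Z_\lambda)$. Since the core is projective, $H^i(Z_\lambda)$ has weights $\leq i$. Thus $Q_\lambda=H^*(Z_\lambda)$. In particular $Q\in\cO$, and Lemma~\ref{lem-adj} gives $Q\simeq J(N)_\Lambda$.

A point in the null cone of $G_\Lambda$ on $L_\Lambda$ is conjugate to a point whose weights are all negative on some $\nu\in\Lambda_0$. Such a point lies in $L_{\lambda+k\nu}$ for large $k$. Hence
\begin{equation}\label{eq-core}
\text{the images of the $Z_\lambda$, $\lambda\in\Lambda$, cover the core of $L_\Lambda^{\sst}/G_\Lambda$.}
\end{equation}
The core is nonempty if $L_\Lambda^{\sst}$ is, and the last statement follows.
\end{proof}

\section{Projectivity and self-duality}

\subsection{Projectivity}
\begin{theorem}\label{thm-proj}
Suppose that $L_\Lambda^{\sst}\neq\emptyset$ and that $G_\Lambda L_\lambda=L_\Lambda$ for some $\lambda\in\Lambda$. Then $J(N)_\Lambda$ is an indecomposable projective object of $\cO$.
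\end{theorem}

\begin{proof}
The map $\pi_\lambda$ is projective and surjective. So a suitable multiple $c$ of a power of an equivariant relatively ample class satisfies $\pi_{\lambda*}(c)=1$. Define the $\mathcal R_\Lambda$-linear map
$$
p:\mathcal R_\lambda\to\mathcal R_\Lambda,\qquad
p(f):=\pi_{\lambda*}(cf)=\sum_{w\in W_\Lambda/W_\lambda}w\left(\frac{cf\,\eu(L_\Lambda/L_\lambda)}{\eu(\mathfrak g_\Lambda/\mathfrak p_\lambda)}\right).
$$
It maps $\varepsilon_\lambda\mathcal R_\lambda$ into $\eu(L_\Lambda)\mathcal R_\Lambda$, and $\eu(L_\Lambda)$ is divisible by every $\varepsilon_\mu$ with $\mu\in\Lambda$. Hence $g\cdot p\in\mathcal H_{\mu\lambda}$ for all $g\in\mathcal R_\mu$.

Since $p(1)=1$, the operator $p$ is an idempotent in $\mathcal H_{\lambda\lambda}$. For $a\in\mathcal H_{\mu\lambda}$ we have $ap=a(1)\cdot p$. So $a\mapsto a(1)$ is an isomorphism $\mathcal H_{\mu\lambda}p\to\mathcal R_\mu$, compatible with composition. After specializing the masses, Lemma~\ref{lem-adj} gives
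$$
\Hom_A(J(N)_\Lambda,X)\simeq\Hom_H(\mathcal W(N)_\Lambda,X)\simeq pX_\lambda,
$$
which is exact in $X$. For $X=J(N)_\Lambda$ we see that the endomorphism ring is a quotient of the local ring $pR_\lambda=R_\Lambda$. Finally, $J(N)_\Lambda\neq0$ by Theorem~\ref{thm-weights}.
\end{proof}

\subsection{Self-duality}
Exchanging the factors takes a class $\gamma$ on $Y_{\lambda\mu}$ to a class $\gamma^{\mathsf t}$ on $Y_{\mu\lambda}$. The two operators are adjoint for the nondegenerate forms $\int_{Y_\lambda}fg$ defined by localization. By Proposition~\ref{prop-conv}, transposition therefore gives an anti-involution of $\mathcal H$, and hence of $H$, that fixes the objects and the rings $R_\lambda$. Taking duals of weight spaces, we obtain an exact contravariant involution $X\mapsto X^\vee$ of $\cO$ that preserves weight multiplicities.

\begin{theorem}\label{thm-dual}
Suppose that $L_\Lambda^{\sst}\neq\emptyset$ and that every $L_\lambda$, $\lambda\in\Lambda$, lies in the null cone of $G_\Lambda$ on $L_\Lambda$. Then $J(N)_\Lambda$ is indecomposable and $J(N)_\Lambda^\vee\simeq J(N)_\Lambda$.
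\end{theorem}

\begin{proof}
By assumption every $Z_\lambda$ is projective. Integration over the orbifold $[Y_\lambda^{\sst}/G_\Lambda]$ gives a nondegenerate form $\langle\ ,\ \rangle_\lambda$ on $J(N)_\lambda=H^*(Z_\lambda)$. For a class $\gamma$ on $Y_{\lambda\mu}$, the projection formula shows that
$$
\langle g,\gamma*f\rangle_\lambda=\int_{[Y_{\lambda\mu}^{\sst}/G_\Lambda]}\gamma\cap(\mathrm{pr}_1^*g\cdot\mathrm{pr}_2^*f)=\langle\gamma^{\mathsf t}*g,f\rangle_\mu .
$$
This proves self-duality.

Suppose that $J(N)_\Lambda=X'\oplus X''$ with both summands nonzero. Each weight space is cyclic over a local ring, so it lies in one summand. By \eqref{eq-core} and the assumption, the images of the $Z_\lambda$ are finitely many closed sets whose union is the core, and the core is connected. So there are weights $\lambda$ of $X'$ and $\mu$ of $X''$ with $Y_{\lambda\mu}^{\sst}\neq\emptyset$. Let $\gamma$ be the class of the closure of a $G_\Lambda$-orbit in $Y_{\lambda\mu}^{\sst}$. Then $\gamma*1$ is a nonzero multiple of the class of a point in the projective variety $Z_\lambda$. It lies in both $X'$ and $X''$, a contradiction.
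\end{proof}

\section{The Verma flag of $J(N)$}

For $\theta\in\ff$, let $\fM_\theta$ be the Coulomb branch of~\cite{BFN1} with mass $\theta$. It is an affine Poisson variety of dimension $2r$ with a map to $\ft/W$, and $\xi$ defines a Hamiltonian $\C^*$-action on it. In this section
$$
m=\kappa+k\theta,\qquad \kappa,\theta\in\ff\ \text{ fixed},\quad k\in\Z_{\geq0}.
$$
We use the following form of the standing assumptions of \cite[Section 1.1]{BDGH}.
\begin{itemize}
\item[(V1)] The theory is conical: $\sum_j|\chi_j(\nu)|>\sum_\alpha|\alpha(\nu)|$ for all nonzero $\nu\in\Lambda_0$, where $\alpha$ runs over the roots.
\item[(V2)] The $\C^*$-action on $\fM_0$ has finitely many fixed points.
\item[(V3)] The variety $\fM_\theta$ is smooth and symplectic.
\end{itemize}

\subsection{A vanishing result}
We argue by degeneration to $\fM_\theta$. Similar deformation arguments for Verma modules appear in~\cite{BLPW,Lo}.

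\begin{proposition}\label{prop-tor}
Assume {\rm(V1)--(V3)}. For all large $k$, the algebra $B$ is a product of copies of $\C$, and
$$
\Tor_i^A(\Delta'(E),N)=\Tor_i^A(\Delta'(E),\Delta(E'))=0\qquad(i=1,2)
$$
for all simple $B$-modules $E$ and $E'$.
\end{proposition}

\begin{proof}
Let $\mathbf k:=\C[t,\hbar]$, and let $\mathbf A$ be the algebra of~\cite{BFN1} with loop rotation parameter $\hbar$ and mass $t\theta+\hbar\kappa$. It is free over $\mathbf k$. Its fiber at $(k,1)$ is $A$, and its fiber at $(t,0)$ is $\C[\fM_{t\theta}]$. It acts on $\mathbf N:=R[t,\hbar]$ by $\hbar$-difference operators. It is graded by $\pi_1(G)$, and also by $\Z$, with $\ft^*$, $t$, $\hbar$ in degree $2$ and the shifts in degree $0$. Adding a linear function on $\pi_1(G)$ to this degree gives the monopole grading, which is nonnegative by (V1). In particular, $\mathbf A$ is Noetherian. The gradings identify fibers at $(k,1)$ with fibers at $(1,1/k)$. Subscripts still refer to the $\xi$-grading.

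Define $\mathbf B$ as $B$ was defined. Its fiber at $(t,0)$ is the coordinate ring of the fixed point scheme of $\fM_{t\theta}$. By (V2) and the graded Nakayama lemma, $\mathbf B$ is finite over $\mathbf k$. So the fixed point scheme of $\fM_\theta$ is finite, and it is reduced by (V3). Lifting idempotents at $(1,0)$ shows that $B$ is a product of copies of $\C$ for large $k$. The Verma modules are then direct summands of the fibers of
$$
\mathbf D:=\mathbf A/\mathbf A\mathbf A_{>0},\qquad \mathbf D':=\mathbf A/\mathbf A_{<0}\mathbf A.
$$

The $\mathbf k$-torsion submodules of $\mathbf D$ and $\mathbf D'$ are killed by a nonzero homogeneous polynomial. We factor them out and keep the notation. This changes the fiber at $(k,1)$ for only finitely many $k$, and makes both modules flat over $\mathbf k$ away from the origin. Choose a resolution $\mathbf P$ of $\mathbf D'$ by finitely generated free modules, compatible with all the gradings. Let $\mathbf X$ be $\mathbf N$ or $\mathbf D$, and put $\mathbf C:=\mathbf P\otimes_{\mathbf A}\mathbf X$. Each term of $\mathbf C$ is a graded $\mathbf k$-module that is bounded below, where we use the first $\Z$-grading for $\mathbf N$ and the monopole grading for $\mathbf D$.

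For $\fM=\fM_0$ or $\fM_\theta$, let $\fM^-$ and $\fM^+$ be the subschemes defined by the functions of negative and positive $\xi$-degree, respectively. They meet in the fixed points. The corresponding fiber of $\mathbf N$ is the coordinate ring of a section of $\fM\to\ft/W$. Every point of $\fM^-$ flows to a fixed point, and $R$ has degree zero, so $\fM^-$ has finite image in $\ft/W$. Thus $\fM^-$ meets both $\fM^+$ and the section in finite sets.

We first look at the origin. The $\xi$-degrees of $\mathbf D'$ are bounded below, so the finitely generated $\C[\fM_0]$-modules $\Tor^{\mathbf k}_*(\mathbf D',\C)$ are supported on $\fM_0^-$. Similarly, $\Tor^{\mathbf k}_*(\mathbf X,\C)$ is supported on the section or on $\fM_0^+$. Hence each homology group of $\mathbf C\otimes^{\mathrm L}_{\mathbf k}\C$ is finite dimensional. The minimal graded free resolution of $\mathbf C$ therefore has finitely generated terms, and each $H_i(\mathbf C)$ is finitely generated over $\mathbf k$.

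Next we look at $(1,0)$. By the Bia\l ynicki-Birula theorem, $\fM_\theta^\pm$ are smooth. They have pure dimension $r$, because the action is symplectic with isolated fixed points. The fiber of $\mathbf D'$ is a quotient of $\C[\fM_\theta^-]$. Since $\mathbf D'$ has no $\hbar$-torsion, the support of this fiber is coisotropic by Gabber's theorem~\cite{Ga}. So the fiber is the coordinate ring of a union of connected components of $\fM_\theta^-$. The same holds for $\mathbf D$ and $\fM_\theta^+$. The fiber of $\mathbf C$ thus computes the $\Tor$ groups of two smooth subvarieties of $\fM_\theta$ that have complementary dimensions and finite intersection. These groups vanish in positive degrees \cite[Chapter V]{Se}.

By Nakayama's lemma, $H_0(\mathbf C)$ is locally free and $H_1(\mathbf C)=H_2(\mathbf C)=0$ near $(1,0)$. For large $k$ the fiber of $\mathbf C$ at $(1,1/k)$ therefore has no homology in degrees $1$ and $2$. This fiber computes the required $\Tor$ groups.
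\end{proof}

\begin{corollary}\label{cor-flag}
Assume {\rm(V1)--(V3)}. For all large $k$, the module $J(N)$ has a Verma flag, in which $\Delta(E)$ occurs $\dim\Hom_B(N/A_{<0}N,E)$ times.
\end{corollary}

\begin{proof}
Let $\nabla=\nabla(E)$. For any module $M$ we have $\Ext^i_A(M,\widehat\nabla)=\Tor_i^A(\Delta'(E),M)^*$. Every nonzero polynomial $p(\xi)$ acts bijectively on $\widehat\nabla/\nabla$, and every $X\in\cO$ has a resolution by direct sums of modules $A/Ap(\xi)$. Hence $\Ext^i_A(X,\nabla)=\Ext^i_A(X,\widehat\nabla)$, and so $\Ext_A^i(\Delta(E'),\nabla)=0$ for $i=1,2$.

Consider an extension $0\to\nabla\to X\to J(N)\to0$. Since $\Ext^1_A(N,\widehat\nabla)=0$, the map $\Hom_A(N,\widehat X)\to\Hom_A(N,\widehat{J(N)})$ is surjective. By Lemma~\ref{lem-adj} the extension splits.

The rest is the standard criterion for Verma flags. Let $0\neq X\in\cO$ satisfy $\Ext^1_A(X,\nabla(E'))=0$ for all $E'$. Choose a simple quotient $S(E)$ of $X$ with $h(E)$ minimal. If $h(E')\leq h(E)$, then $\Hom_A(X,\nabla(E')/S(E'))=0$, and so $\Ext^1_A(X,S(E'))=0$. Therefore $X\to S(E)$ lifts to a surjection $X\to\Delta(E)$. Its kernel satisfies the same hypothesis as $X$, by the vanishing of $\Ext^2$. Induction on the length gives a Verma flag. The multiplicities follow from \eqref{eq-nabla} and the vanishing of $\Ext^1$.
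\end{proof}

\subsection{The highest weights}
Define
$$
V(m):=\{\lambda\in\ft:\ (\lambda+m)v=0\text{ for some }v\in L^{\sst}\}/W.
$$
The class of $v\in L^{\sst}$ is fixed by $m$ exactly when $(y+m)v=0$ for some $y\in\mathfrak g$. Such a $y$ is unique and semisimple, because the stabilizer of $v$ in $G\times F$ is finite over $F$. So $V(m)$ indexes the connected components of the fixed locus of $m$ on $L^{\sst}/G$.

\begin{theorem}\label{thm-flag}
Assume {\rm(V1)--(V3)}. For all large $k$, the module $J(N)$ has a Verma flag whose highest weights are the elements of $V(m)$, each occurring once.
\end{theorem}

\begin{proof}
The $B$-module $N/A_{<0}N$ is a sum of one-dimensional modules and is cyclic over $R$. So its summands have distinct weights. By Corollary~\ref{cor-flag} it suffices to show that its support $\Sigma_k\subset\ft/W$ equals $V(m)$. By Proposition~\ref{prop-local} and Corollary~\ref{cor-quot}, for $\lambda\in\Lambda$,
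\begin{equation}\label{eq-top}
\lambda\in\Sigma_k\iff L_\lambda\not\subset\bigcup_{\nu\in\Lambda_0,\ \xi(\nu)>0}G_\Lambda L_{\lambda+\nu}.
\end{equation}

Let $v$ be semistable with $(\lambda+m)v=0$. Then $v\in L_\lambda$. Choose a semi-invariant $f$ of weight $p\xi$, $p>0$, with $f(v)\neq0$. We may take $f$ homogeneous of degree $d_i$ on each $L_i$, and we put $\langle d,m\rangle:=\sum d_im_i$. The exponents $a_j$ of any monomial of $f$ satisfy
$$
\sum_ja_j\ell_j=p\xi+\langle d,m\rangle.
$$
A monomial that is nonzero at $v$ shows that the right side vanishes at $\lambda$. If $v\in G_\Lambda L_{\lambda+\nu}$, then some monomial is nonzero on $L_{\lambda+\nu}$, so the right side is nonpositive at $\lambda+\nu$. Thus $\xi(\nu)\leq0$, and $V(m)\subset\Sigma_k$.

For the converse we use the proof of Proposition~\ref{prop-tor}. The ring $\mathbf N/\mathbf A_{<0}\mathbf N$ is a cyclic $\mathbf B$-module. So it is finite over $\mathbf k$, and its fiber at $(1,0)$ is reduced. Its fiber at $(1,1/k)$ has support $k^{-1}\Sigma_k$. Hence, as $k\to\infty$, the points of $k^{-1}\Sigma_k$ approach a fixed finite subset of $\ft/W$, and at most one of them is near each point of that subset.

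Suppose that there are points $\lambda_k\in\Sigma_k\setminus V(\kappa+k\theta)$ for infinitely many $k$. After passing to a subsequence, we may assume that $\lambda_k/k\to x\in\ft$. Let $L^0\subset L$ be the kernel of $x+\theta$, and let $G^x$ be the centralizer of $x$.

Assume first that $L^0$ contains a semistable point. The core of $(L^0)^{\sst}/G^x$ is projective and nonempty, so it has an $F$-fixed point. After conjugating in $G^x$, we obtain a semistable $v\in L^0$ and $y\in\ft$ with $(y+\kappa)v=0$. Then $kx+y\in V(\kappa+k\theta)\subset\Sigma_k$ and $(kx+y)/k\to x$. By uniqueness, $\lambda_k\in W(kx+y)$ for large $k$, a contradiction.

Assume now that all points of $L^0$ are unstable. Choose a finite set $\Xi$ of elements $\nu\in\Lambda_0$ with $\xi(\nu)>0$ that gives all the subspaces $L^{\nu\leq0}$ for such $\nu$. Let $\lambda=\lambda_k\in\Lambda$ with $k$ large, and let $L^1$ be the sum of the eigenspaces of $x+\theta$ in $L_\Lambda$ with negative eigenvalues. Since $\ell_j(\lambda_k)/k\to\chi_j(x)+s_j(\theta)$, we have
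$$
L_\lambda=(L_\lambda\cap L^0)\oplus L^1,\qquad L^1\subset L_{\lambda+\nu}\quad\text{for all }\nu\in\Xi.
$$
Let $v=v^0+v^1\in L_\lambda$. Apply Lemma~\ref{lem-git}(ii) to $v^0$ and the group $G^x\cap G_\Lambda$. It gives $p\in P_\lambda\cap G^x$ and $\nu\in\Xi$ with $pv^0\in L_\lambda\cap L^{\nu\leq0}\subset L_{\lambda+\nu}$. Also $pv^1\in L^1$. Hence $pv\in L_{\lambda+\nu}$, which contradicts \eqref{eq-top}.
\end{proof}

\subsection{Projective and tilting modules}
We call $\theta\in\Z^I$ \emph{negative} (respectively, \emph{positive}) if $\langle d,\theta\rangle<0$ (respectively, $\langle d,\theta\rangle>0$) for the multidegree $d$ of every nonconstant multihomogeneous element of $\C[L]^G$.

\begin{theorem}\label{thm-main}
Suppose that $L^{\sst}\neq\emptyset$ and that $G$ acts freely on it. Let $\kappa,\theta\in\Z^I$, and let $m=\kappa+k\theta$ with $k$ large.
\begin{itemize}
\item[(i)] If $\theta$ is negative, then $J(N)$ is an indecomposable projective module.
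\item[(ii)] If $\theta$ is positive, then $J(N)$ is indecomposable and self-dual. If {\rm(V1)--(V3)} also hold, then it is tilting.
\end{itemize}
\end{theorem}

\begin{proof}
If $J(N)_\Lambda\neq0$ and $\lambda\in\Lambda$, then $\exp(2\pi i\lambda)$ fixes a semistable point, by Theorem~\ref{thm-weights}. So only $\Lambda=\Lambda_0$ occurs, and for this coset $G_\Lambda=G$ and $L_\Lambda=L$.

(i) Since $\C[L]^G$ is finitely generated, an integral multiple $\theta'$ of $\theta+\delta(1,\dots,1)$ is still negative for a small rational $\delta>0$. Let $G\times\C^*$ act on $L$, with $\C^*$ acting through $\theta'$. Every point is unstable for the character given by the second projection. By the Hilbert--Mumford criterion, every point of $L$ is conjugate to a point of
$$
L^x_-:=\operatorname{Span}\{v_j:\chi_j(x)+s_j(\theta)<0\}
$$
for some rational $x\in\ft$. There are finitely many sets $GL^x_-$ and they are closed, so one of them equals $L$. If $\lambda\in\Lambda_0$ is a lattice point nearest to $kx$, then $L_\lambda\supset L^x_-$ for large $k$. Now apply Theorem~\ref{thm-proj}.

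(ii) For large $k$ the mass $m$ is positive. If an invariant of multidegree $d$ is nonzero on $L_\lambda$, then one of its monomials gives $\langle d,m\rangle=\sum a_j\ell_j(\lambda)\leq0$. So every $L_\lambda$ lies in the null cone, and Theorem~\ref{thm-dual} applies.

Assume (V1)--(V3). Then $J(N)$ has a Verma flag and $B$ is semisimple. Hence $\Delta(E)$ and $\nabla(E)$ are the projective cover and the injective hull of $S(E)$ among the objects of $\cO$ with $\re\xi\leq h(E)$. The duality preserves these subcategories, so it takes Verma modules to dual Verma modules. Thus $J(N)\simeq J(N)^\vee$ also has a dual Verma flag.
\end{proof}

\begin{remark}
Freeness of the action was used only to exclude the other cosets. Without it, the theorem holds for $J(N)_{\Lambda_0}$.
\end{remark}

\begin{example}
Let $G=\GL_d$, $\xi=\det$, and $L=(\C^d)^{\oplus a}\oplus((\C^d)^*)^{\oplus b}$, where $a\geq d$ and $a+b\geq2d-1$. Denote the two groups of masses by $m_1,\dots,m_a$ and $m_1',\dots,m'_b$, and similarly for $\theta$. The Coulomb branch is a generalized slice in the affine Grassmannian of $\mathrm{PGL}_2$ \cite{BFN2}, and (V1)--(V3) hold if the numbers $\theta_i$ and $-\theta'_j$ are pairwise distinct. The variety $L^{\sst}/G$ is a vector bundle over the Grassmannian of $d$-dimensional quotients of $\C^a$.

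For integral $\kappa$, $\theta$ and large $k$, the module $J(N)$ is an extension of $\binom ad$ Verma modules, with highest weights $(-m_{i_1},\dots,-m_{i_d})$ for $i_1<\dots<i_d$. It is indecomposable projective if all $\theta_i+\theta'_j$ are negative, and indecomposable tilting if they are all positive. For $b=0$ it is both.
\end{example}

\section{The conjecture of Bullimore, Dimofte, Gaiotto and Hilburn}

\subsection{A counterexample}
\begin{proposition}\label{prop-counter}
If $M$ is a generalized Whittaker module and $E$ is a one-dimensional $B$-module, then $\dim\Hom_A(J(M),\nabla(E))\leq1$. Consequently, for the theory $T[SU(4)]$ there are an indecomposable projective module and an indecomposable tilting module that are not Jacquet modules of generalized Whittaker modules.
\end{proposition}

\begin{proof}
The $B$-module $M/A_{<0}M$ is cyclic, so the bound follows from \eqref{eq-nabla} and Lemma~\ref{lem-adj}.

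For $T[SU(4)]$ we have $G=\GL_1\times\GL_2\times\GL_3$ and $L=\bigoplus_{i=1}^3\Hom(\C^{i+1},\C^i)$, decomposed into irreducible summands. We take $\xi$ to be the product of the determinants. Then $A$ is a central quotient of $U(\mathfrak{sl}(4))$ with the principal grading~\cite{BFN2,WWY}. Choose masses that give a regular integral central character. Then $B\simeq\C^{24}$, and $\cO$ is equivalent to the principal block of the BGG category, with Verma modules corresponding to Verma modules~\cite{So1}. The Verma multiplicities of the indecomposable projective modules are the values at $1$ of the Kazhdan--Lusztig polynomials, and the same is true of the indecomposable tilting modules~\cite{So2}. For $S_4$ we have $P_{s_2,s_2s_1s_3s_2}=1+q$. So there is a module $X$ of each kind with $\dim\Hom_A(X,\nabla(E))=2$ for some $E$.
\end{proof}

\subsection{Whittaker vectors for the maximal torus}
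Let $\widetilde A$ be the specialization at $m$ of the algebra of elements of $\C[\ft\times\ff]_{\mathrm{loc}}\rtimes(\Lambda_0\rtimes W)$ that preserve both $\C[\ft\times\ff]$ and $\Psi\C[\ft\times\ff]$. This is the Iwahori version of $A$; cf.~\cite{We2}. It contains the nil-Hecke algebra $\End_R(\C[\ft])\simeq\Mat_{|W|}(R)$, and $e\widetilde Ae\simeq A$ for the symmetrizer $e\in\C W$. Thus $\widetilde A\simeq\Mat_{|W|}(A)$, and the Morita equivalence is $X\mapsto\widetilde X:=\C[\ft]\otimes_RX$.

The Coulomb branch algebra $A^T$ of $(T,L)$ maps to $\widetilde A$. It is spanned over $\C[\ft]$ by the abelian monopole operators
$$
r_\nu:=\prod_{\chi_j(\nu)>0}\ell_j(\ell_j+1)\cdots(\ell_j+\chi_j(\nu)-1)\;u^\nu.
$$
For $\sigma\subset\{1,\dots,n\}$, let $N_\sigma=\C[\ft]w_\sigma$ be the $A^T$-module whose free generator transforms under shifts as $\prod_{j\notin\sigma}\Gamma(\ell_j)^{-1}$ does. Explicitly,
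\begin{equation}\label{eq-abelian}
r_\nu w_\sigma=\prod_{j\in\sigma}\ \prod_{0\leq i<\chi_j(\nu)}(\ell_j+i)\cdot\prod_{j\notin\sigma}\ \prod_{\chi_j(\nu)\leq i<0}(\ell_j+i)\cdot w_\sigma.
\end{equation}
These are the Neumann modules of the abelian theory. Put
$$
M_\sigma:=e\bigl(\widetilde A\otimes_{A^T}N_\sigma\bigr).
$$
So $\widetilde M_\sigma$ is generated by one vector on which all abelian monopole operators act by polynomials. The following argument combines Frobenius reciprocity with the abelian case, which is due to Hilburn~\cite{Hi}.

\begin{theorem}\label{thm-summand}
For all $G$, $L$ and $m$, every indecomposable projective object of $\cO$ is a direct summand of $J(M_\sigma)$ for some $\sigma$.
\end{theorem}

\begin{proof}
For $X\in\cO$, the module $\widetilde X$ lies in category $\cO$ for $A^T$. By Frobenius reciprocity and Lemma~\ref{lem-adj}(i) for $A^T$,
\begin{equation}\label{eq-frob}
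\Hom_A(M_\sigma,\widehat X)\simeq\Hom_{A^T}(J(N_\sigma),\widetilde X)=\bigoplus_{\Lambda}\Hom_{A^T}(J(N_\sigma)_\Lambda,\widetilde X).
\end{equation}
This space is finite dimensional. Taking $X=\nabla(B)$ in \eqref{eq-nabla}, we see that $J(M_\sigma)$ is defined. It represents the functor \eqref{eq-frob}.

Let $\lambda\in\Lambda$ be a weight of a simple module $S\in\cO$, and take $\sigma=\sigma(\lambda)$. For $\mu\in\Lambda$, the morphisms from $\lambda$ to $\mu$ in the category $H$ of $(T,L)$ form a free $\C[[\ft]]$-module with generator $r_\nu$, where $\nu=\lambda-\mu$. Evaluate the factors of \eqref{eq-abelian} at $\mu$. Those with $j\in\sigma$ are negative integers. Those with $j\notin\sigma$ are positive integers or are not integers. So $r_\nu w_\sigma$ generates the completion of $N_\sigma$ at $\mu$.

It follows that the weighting of $N_\sigma$ on $\Lambda$ is the representable module attached to $\lambda$. As in Lemma~\ref{lem-adj}(ii), the summand of \eqref{eq-frob} indexed by $\Lambda$ is then the functor
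$$
X\longmapsto\widetilde X_\lambda=\C[[\ft]]\otimes_{R_\lambda}X_\lambda.
$$
This functor is exact and does not vanish on $S$. It is represented by a direct summand of $J(M_\sigma)$, which is therefore projective and has the projective cover of $S$ as a direct summand.
\end{proof}

\end{document}
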